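\documentclass[10pt]{article}
\usepackage[hmargin=0.9in,height=9.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\hD}{\mathbb D}
\newcommand{\hL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tN}{\widetilde N_{\fp}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
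\newcommand{\st}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{\bf $\hL^p$ Solutions of Backward Stochastic Differential Equations\\
with Jumps under Monotonicity in an Arbitrary Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p\in(1,\infty)$, we consider backward stochastic differential equations with jumps (BSDEJs) whose generator is weakly monotone in $y$ with respect to an arbitrary norm, on $\R^l$ or on any separable Banach space. For every $\sigma$-finite jump measure, we find a necessary and sufficient condition for a Lipschitz bound in $(z,u)$ with deterministic weights to guarantee a unique $\hL^p$ solution for all $p$-integrable data. Dependence on $z$ is allowed exactly when the norm is $2$-uniformly convex. Dependence on $u$ is decided by an integral test on the pointwise moduli of smoothness of the dual norm. The Euclidean case contains Yao's theorem, with fewer hypotheses and with the optimal condition on the jump variable.
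\end{abstract}

\section{Introduction}

Fix $p\in(1,\infty)$, its conjugate exponent $q$, and a finite horizon $T$. This paper concerns the backward stochastic differential equation with jumps (BSDEJ)
\begin{equation}\label{BSDEJ}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,U_s)\,ds-(M_T-M_t),\qquad t\in[0,T].
\end{equation}
Here $M$ is a local martingale, and $Z$, $U$ are its integrands against a Brownian motion $B$ and a compensated Poisson measure $\tN$ with intensity $\nu(dx)dt$. If the state space is $\R^l$ and the filtration is generated by these two noises, then $M=\int Z\,dB+\iint U\,d\tN$ and \eqref{BSDEJ} takes its usual form.

Lipschitz equations with square-integrable data were solved by Pardoux and Peng \cite{PP} and, with jumps, by Tang and Li \cite{TL} and Barles, Buckdahn and Pardoux \cite{BBP}. Briand et al.\ \cite{BDHPS} treated monotone generators and $p$-integrable data in the Brownian case. Yao \cite[Theorem 2.1]{Yao} proved wellposedness with jumps for $1<p<2$ and finite $\nu$. His generator satisfies a monotonicity condition of Osgood type, and it is Lipschitz in $u$ for the $L^p_\nu$ norm with a coefficient in $L^{q'}[0,T]$ for some $q'>q$.

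That theorem and its later extensions measure monotonicity with an inner product. Ordinary differential equations need no such restriction: Martin's theorem \cite{Ma} allows any norm on any Banach space. Moreover, simple systems in $\R^2$ are monotone for the maximum norm and for no inner product (Remark \ref{rem_max}). We therefore ask for which norms, which jump measures and which Lipschitz conditions in $(z,u)$ the $\hL^p$ wellposedness theorem is true. Theorem \ref{thm1} gives a sufficient condition, and Theorem \ref{thm2} shows that it is necessary.

\medskip\noindent{\bf Main Contributions.}

\st{1)} The criterion is geometric. For generators that are Lipschitz in $z$, each of existence and uniqueness holds throughout the class if and only if the norm is $2$-uniformly convex. Thus Hilbert norms and $\ell^r$ norms with $1<r\le2$ are allowed, while $\ell^r$ norms with $r=1$ or $r>2$ are not, even on $\R^2$. For the variable $u$, the convexity of the norm is traded against the activity of the jumps. A finite measure $\nu$ needs no convexity. For $\alpha$-stable jumps, the Lipschitz kernel $1\wedge|x|$ and the $\ell^r$ norm with $1<r\le\infty$, the exact condition is $1/r+1/\alpha>1$.

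\st{2)} In the setting of \cite{Yao}, we remove the restrictions $p<2$ and $\nu(\cX)<\infty$, the hypotheses (H3) and (H4), the expectation in (H2) and the extra moment in (H6). We also lower $q'$ to $q$, which is optimal. For infinite $\nu$ and $p\le2$, the largest admissible norm on $u$ is that of $L^p_\nu+L^2_\nu$.

\st{3)} A general norm need not be differentiable, and the approximation of $f$ by mollifiers in \cite{Yao} is not available in infinite dimensions. We build approximate solutions by a freezing scheme that uses no monotonicity. We compare them through an It\^o-type inequality (Lemma \ref{lem_ito}) that rests on Young's inequality in the dual space. For the converse, we show that monotone linear flows can turn any direction into any other, up to sign, with almost no loss of norm. A linear generator can therefore bring the adjoint process back again and again to the point where the dual norm is least smooth.

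The converse is proved for deterministic Lipschitz weights, and it refers to the class of generators with an arbitrary multiplicative constant in the Lipschitz bound. When the test on $u$ fails, we disprove existence and make no claim about uniqueness.

\medskip\noindent{\bf Relevant Literature.}

\st{1)} Kruse and Popier \cite{KP1,KP2} allow a general filtration and infinite $\nu$. They assume a one-sided Lipschitz condition in $y$ and, for $p<2$, Lipschitz continuity in $u$ for the smaller norm of $L^1_\nu+L^2_\nu$. Kremsner and Steinicke \cite{KS} use an Osgood condition and state their main theorem with the $L^2_\nu$ norm for all $p>1$. For $p<2$ that statement is too strong, by Theorem \ref{thm2} and Corollary \ref{cor}\,(2). See \cite{EE,ZLHF} for unbounded random coefficients in weighted spaces, and \cite{JLS} for scalar equations with integrable data. All these papers work with the Euclidean norm.

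\st{2)} In infinite dimensions, dissipative backward equations were studied by Confortola \cite{Co}, and Lipschitz equations in UMD spaces by L\"u and van Neerven \cite{LvN}. Systems that are monotone for the maximum norm arise from penalization in optimal switching. There one usually lets the $i$-th component of $f$ depend only on the $i$-th row of $z$, as in \cite{HT}. Theorem \ref{thm2} shows that monotonicity alone cannot replace such a restriction.

\st{3)} Several ideas are borrowed. Treating $M$ as the unknown follows Liang, Lyons and Qian \cite{LLQ}. The control of martingale increments by uniform convexity goes back to Pisier \cite{Pi}, and the use of approximate solutions follows the deterministic theory \cite{Ma}. The link between linear equations and moments of the adjoint process appears in Delbaen and Tang \cite{DT} and in Jackson \cite{Ja}, who also pastes equations on disjoint events to disprove existence. In Hilbert spaces, the product of projections used for Lemma \ref{lem_turn} is familiar from the quantum Zeno effect.

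\medskip
Section \ref{sec_main} states the two theorems and evaluates the criterion in examples. Section \ref{sec_est} contains the estimates and the approximation behind Theorem \ref{thm1}, and Section \ref{sec_lin} describes the linear equations behind Theorem \ref{thm2}. Proofs are collected in Section \ref{sec_pf}, and two deterministic lemmas in the Appendix.

\subsection{Notation and Preliminaries}

Let $(\Omega,\cF,\{\cF_t\}_{t\le T},P)$ satisfy the usual hypotheses. Relative to this filtration, $B$ is a $d$-dimensional Brownian motion, $d\ge1$, and $\fp$ is a Poisson point process in a measurable space $(\cX,\cF_\cX)$. Its counting measure $N_\fp$ has compensator $\nu(dx)dt$, where $\nu$ is $\sigma$-finite. We write $\widehat{\mathscr P}$ for the predictable $\sigma$-field and $E_\tau:=E[\,\cdot\,|\cF_\tau]$. All stopping times are capped at $T$. The conjugate of an exponent $r$ is $r'$, and $C$ is a constant that may change between lines.

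The state space $(\V,\|\cdot\|)$ is a nonzero separable real Banach space, with dual $\V^*$. For $z\in\V^d$ put $\|z\|:=\sum_j\|z^j\|$. We use the following objects.

\st{1)} $\hD^p$ is the space of adapted c\`adl\`ag $\V$-valued processes with $Y_*:=\sup_t\|Y_t\|\in L^p$, and $\hD^1$ is defined likewise.

\st{2)} $[y,v]:=\lim_{s\downarrow0}s^{-1}(\|y+sv\|-\|y\|)$. This is sublinear in $v$ and at most $\|v\|$. For an inner product norm and $y\ne0$ it equals $\la y,v\ra/\|y\|$. The retraction $\pi_n(v):=nv/(n\vee\|v\|)$ is $2$-Lipschitz.

\st{3)} For $r\in[2,\infty)$, $\V$ is {\it $r$-uniformly convex} if there is $\epsilon_0>0$ such that $\|(y+y')/2\|\le1-\epsilon_0\|y-y'\|^r$ for all unit vectors $y,y'$. Every space is called $\infty$-uniformly convex.

\st{4)} $\cK$ is a nonempty family of measurable functions $k:\cX\to[0,\infty)$. For measurable $u:\cX\to\V$, set
\[
|u|_\cK:=\sup_{k\in\cK}\int_\cX k(x)\|u(x)\|\,\nu(dx),\qquad L_\cK:=\{u:|u|_\cK<\infty\}.
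\]
This covers Lebesgue and Orlicz norms, with or without weights. By Fatou's lemma, $|\cdot|_\cK$ is lower semicontinuous for local convergence in $\nu$-measure. In particular $|U_t|_\cK$ is predictable for each predictable field $U$.

\st{5)} For a unit vector $e\in\V^*$ and $s,a\ge0$, set
\begin{equation}\label{def_kappa}
\psi_e(s):=\frac1q\sup_{\|\gamma\|\le s}\big(\|e+\gamma\|^q+\|e-\gamma\|^q-2\big),\qquad
\kappa(a):=\sup_{\|e\|=1}\ \sup_{k\in\cK}\int_\cX\psi_e\big(ak(x)\big)\nu(dx).
\end{equation}
For small $s$, $\psi_e(s)$ measures the smoothness of the dual norm at $e$. For large $s$ it is of order $s^q$ (Lemma \ref{lem_psi}).

\subsection{Integrands of Vector-Valued Martingales}

We write $Y\sim(F,Z,U)$ if $Y\in\hD^p$, the process $F$ is progressive with $\int_0^T\|F_t\|dt<\infty$ a.s., $M:=Y-Y_0+\int_0^\cdot F_t\,dt$ is a local martingale, and $Z,U$ are as follows.

The process $Z$ is predictable and $\V^d$-valued, and the covariation of $\la e,M\ra$ with $B^j$ is $\int\la e,Z^j_t\ra dt$ for all $e\in\V^*$ and $j\le d$. Such a $Z$ always exists if $\dim\V<\infty$. When the generators under discussion do not depend on $z$, we omit $Z$ from all definitions and statements.

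The field $U$ is the conditional expectation of $\Delta M=\Delta Y$ given $\widehat{\mathscr P}\otimes\cF_\cX$ under the measure $P(d\omega)N_\fp(dt,dx)$. On that $\sigma$-field, this measure equals $dP\,dt\,\nu(dx)$. To see that $U$ exists, take sets $\cX_n\uparrow\cX$ of finite measure and let $\tau_{n,m}$ be the time of the $m$-th point of $\fp$ in $\cX_n$. Then $\Delta Y$ is Bochner integrable on $[0,\tau_{n,m}]\times\cX_n$, and
\begin{equation}\label{U_cont}
E\int_0^{\tau_{n,m}}\!\!\int_{\cX_n}\|U_t(x)\|\nu(dx)dt\le2m\,E[Y_*].
\end{equation}
So $U$ is defined for every $Y\in\hD^1$ and is linear in $Y$. In finite dimensions, $Z$ and $U$ are the integrands in the orthogonal decomposition $M=\int Z\,dB+\iint U\,d\tN+M^\perp$ of \cite[Lemma III.4.24]{JS}. In the filtration generated by $B$ and $\fp$ one has $M^\perp=0$.

\subsection{BSDEs with Jumps}

A {\it generator} is a map $f:[0,T]\times\Omega\times\V\times\V^d\times L_\cK\to\V$ such that $f(t,y,Z_t,U_t)$ is progressive for all $y$, all predictable $Z$ and all $L_\cK$-valued predictable fields $U$.

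\begin{deff}
Let $\xi$ be a $\V$-valued $\cF_T$-measurable random variable. An $\hL^p$ solution of BSDEJ\,$(\xi,f)$ is a process $Y\sim(F,Z,U)$ with $Y_T=\xi$ such that $U_t\in L_\cK$ and $F_t=f(t,Y_t,Z_t,U_t)$, $dt\times dP$-a.e.
\end{deff}

\section{Main Result}\label{sec_main}

Let $\La$ and $c$ be finite progressive processes, the {\it Lipschitz weights}. We normalize them by $c\ge1$, and by either $\La\ge1$ or $\La\equiv0$. The choice $\La\equiv0$ means that $z$ is absent, and $\cK=\{0\}$ means that $u$ is absent. Put
\[
H_t(z,u):=\La_t\|z\|+c_t|u|_\cK .
\]
We consider generators with the following properties. The inequalities are required $dt\times dP$-a.e., for all values of the other variables.

\st{(A1)} The map $y\mapsto f(t,\omega,y,z,u)$ is continuous. For each $a>0$, the process $\phi^a_t:=\sup_{\|y\|\le a}\|f(t,y,0,0)\|$ satisfies $\int_0^T\phi^a_t\,dt<\infty$ a.s.

\st{(A2)} There are a progressive $\lambda\ge0$ with $\int_0^T\lambda_t\,dt\in L^\infty$ and a nondecreasing concave $\theta:[0,\infty)\to[0,\infty)$ with $\int_{0+}ds/\theta(s)=\infty$ such that
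\[
\|y-y'\|^{p-1}\big[y-y',\,f(t,y,z,u)-f(t,y',z,u)\big]\le\lambda_t\,\theta\big(\|y-y'\|^p\big).
\]

\st{(A3)} For some constant $L$, \ $\|f(t,y,z,u)-f(t,y,z',u')\|\le L\,H_t(z-z',u-u')$.

\smallskip
The criterion consists of two conditions, neither of which involves $f$.

\st{(G1)} Either $\La\equiv0$, or $\V$ is $2$-uniformly convex and $\int_0^T\La_t^2\,dt\in L^\infty$.

\st{(G2)} $\int_0^T\kappa(Ac_t)\,dt\in L^\infty$ for every constant $A>0$.

\begin{thm}\label{thm1}
Assume {\rm(G1)} and {\rm(G2)}. Let $f$ satisfy {\rm(A1)--(A3)}, and let $\|\xi\|+\int_0^T\|f(t,0,0,0)\|dt\in L^p$. Then BSDEJ\,$(\xi,f)$ has exactly one $\hL^p$ solution. If $\nu$ is finite, then $E\int_0^T\!\int_\cX\|U_t\|^pd\nu\,dt<\infty$. If $\La\ge1$ and $p\le2$, then $E\big[(\int_0^T\|Z_t\|^2dt)^{p/2}\big]<\infty$.
\end{thm}

\begin{thm}\label{thm2}
{\rm(1)} Let $\La$ and $c$ be deterministic, and suppose that {\rm(G1)} or {\rm(G2)} fails. Then there are $\xi\in L^p$ and a generator $f$ such that BSDEJ\,$(\xi,f)$ has no $\hL^p$ solution. The generator is linear in $(y,z,u)$, satisfies {\rm(A1)--(A3)} with $\lambda=0$, and has $E\int_0^T\phi^a_t\,dt<\infty$ for all $a$.

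\noindent{\rm(2)} Suppose that $\V$ is not $2$-uniformly convex. Then there is a generator $f$, independent of $u$ and satisfying {\rm(A1)--(A3)} with $\lambda=0$, $\La\equiv1$ and $f(\cdot,0,0,0)=0$, such that BSDEJ\,$(0,f)$ has two $\hL^p$ solutions.
\end{thm}

For deterministic weights, (G1) and (G2) are thus equivalent to wellposedness of the whole class. In the standard cases, (G2) can be evaluated explicitly.

\begin{cor}\label{cor}
Let $c$ be deterministic.

\noindent{\rm(1)} If $0<\nu(\cX)<\infty$ and $|\cdot|_\cK$ is the $L^p_\nu$ norm, then for every $\V$, {\rm(G2)} holds if and only if $c\in L^q[0,T]$.

\noindent{\rm(2)} If $\nu$ has sets of arbitrarily small positive measure and $|\cdot|_\cK$ is the $L^r_\nu$ norm with $r>p$, then {\rm(G2)} fails, even for $\V=\R$.

\noindent{\rm(3)} For $r\in[2,\infty]$, let $\chi_r(s):=s^{r'}\one_{\{s\le1\}}+s^q\one_{\{s>1\}}$ and $\cK_r:=\{k:\int\chi_r(k)d\nu\le1\}$. The norm $|\cdot|_{\cK_r}$ is equivalent to that of $L^p_\nu+L^r_\nu$ if $p\le r$, and to that of $L^p_\nu\cap L^r_\nu$ if $p\ge r$. For $\cK=\cK_r$, {\rm(G2)} holds if $\V$ is $r$-uniformly convex and $c\in L^{q\vee r'}[0,T]$. Both conditions are necessary when $\nu$ is infinite and atomless. For any $\nu$, $\V$ and $\cK$, {\rm(G2)} implies $|\cdot|_\cK\le C|\cdot|_{\cK_2}$.

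\noindent{\rm(4)} Let $\V$ be $\R^l$, $l\ge2$, with the $\ell^r$ norm, $1<r\le\infty$. Let $\nu(dx)=|x|^{-1-\alpha}dx$ on $\R\setminus\{0\}$ with $0<\alpha<2$, and let $\cK=\{1\wedge|x|\}$ and $c\equiv1$. Then {\rm(G2)} holds if and only if $1/r+1/\alpha>1$.
\end{cor}

\begin{rem}
Theorem \ref{thm1} contains \cite[Theorem 2.1]{Yao}. The hypotheses (H1) and (H2) there give (A1), and (H5) is the case of Corollary \ref{cor}\,(1). Hypothesis (H6) reads
\[
|y-y'|^{p-1}\big[y-y',f(t,y,z,u)-f(t,y',z',u)\big]\le\lambda(t)\theta(|y-y'|^p)+\Phi_t|y-y'|^p+\La_t|y-y'|^{p-1}|z-z'|,
\]
with $\int_0^T(\Phi_t\vee\La_t^2)dt$ bounded. For $z=z'$ it gives (A2) with $\lambda+\Phi$ and $\theta(s)+s$. It also makes $f$ Lipschitz in $z$ with weight $\La$ (compare \cite{KS}). Indeed, take $y=y'+sv$ with $|v|=1$, divide by $s^{p-1}$, and use $\liminf_{s\downarrow0}s^{1-p}\theta(s^p)=0$, which follows from the Osgood condition. The processes $\Phi,\La$ in \cite{Yao} need not be adapted. This is harmless: we use (A2) and (A3) only along progressive processes, so each coefficient can be replaced by the essential supremum of its progressive minorants.
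\end{rem}

\begin{rem}\label{rem_max}
(1) If the functions $h_{ij}$ are continuous and nondecreasing, then $f^i(y)=\sum_jh_{ij}(y^j-y^i)$ satisfies (A2) with $\lambda=0$ for the maximum norm. The case $f(y)=\big((y^2-y^1)_+^3,(y^1-y^2)_+^3\big)$ satisfies (A2) for no inner product. Otherwise scaling would make $f$ monotone for that inner product, and differentiation would make both $(1,0)$ and $(0,1)$ orthogonal to $(1,1)$.

(2) For the maximum norm, uniqueness can fail even when $f(t,y,0,0)$ is bounded. Let $\V=\R^3$, $d=1$, $s:=T-t$ and $w^1_t+\mathrm iw^2_t:=\exp\big(2\mathrm i\int_0^t(T-r)^{-1}dB_r\big)$ for $t<T$. With subscripts for the coordinates of $z\in\R^3$, put
\[
f^j:=(1+s)\,\pi_1\big(2s^{-2}(w^j_ty^3-y^j)\big)\quad(j=1,2),\qquad f^3:=2\sqrt{z_1^2+z_2^2}.
\]
Then (A1)--(A3) hold with $\lambda=0$. By It\^o's formula, both $0$ and $s^2(w^1_t/2,w^2_t/2,1)$ solve BSDEJ\,$(0,f)$.
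\end{rem}

\section{A priori Estimate and Stability Result}\label{sec_est}

In this section (G1) and (G2) are in force. In particular $\kappa$ is finite. If $\La\ge1$, Lemma \ref{lem_psi} provides $\sigma>0$ such that $\psi_e(s)\le\sigma s^2$ for all $e$ and $s\le1$. Define
\[
K_t(A):=d\sigma A^2\La_t^2+\kappa(Ac_t),
\]
without the first term if $\La\equiv0$. Then $\int_0^TK_t(A)dt\in L^\infty$ for each constant $A$. Our basic inequality is the following.

\begin{lem}\label{lem_ito}
Let $Y\sim(F,Z,U)$ and $R:=\|Y\|$, and let $\tau\le\rho$ be stopping times. Put
$\Xi_{\tau,\rho}:=\frac1pR_\rho^p+\int_\tau^\rho R_t^{p-1}[Y_t,F_t]^+dt$.
For every bounded measurable process $A\ge0$,
\begin{align}
E_\tau\int_\tau^\rho A_tR_t^{p-1}H_t(Z_t,U_t)\,dt&\le E_\tau\Big[\Xi_{\tau,\rho}+\int_\tau^\rho K_t(A_t)R_t^p\,dt\Big],\label{ito1}\\
E_\tau\Big[\sup_{\tau\le t\le\rho}R_t^p\Big]&\le2^pq\,E_\tau[\Xi_{\tau,\rho}].\label{ito2}
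\end{align}
\end{lem}

A translation of $Y$ removes the weight $R^{p-1}$ from \eqref{ito1}.

\begin{lem}\label{lem_H}
{\rm(1)} Let $Y\sim(F,Z,U)$ with $\|Y\|\le a$ on $[\tau,\rho)$, where $a>0$. For every bounded measurable $A\ge0$,
\begin{equation}\label{H_est}
E\int_\tau^\rho A_tH_t(Z_t,U_t)\,dt\le3^pE\Big[a^{1-p}(a\vee\|Y_\rho\|)^p+\int_\tau^\rho\big(\|F_t\|+aK_t(A_t)\big)dt\Big].
\end{equation}
Consequently $\int_0^TH_t(Z_t,U_t)dt<\infty$ a.s.\ for every $Y\sim(F,Z,U)$.

\noindent{\rm(2)} Let $Y^n\sim(F^n,Z^n,U^n)$. Suppose that $\{\int_0^T\|F^n_t\|dt\}_n$ is bounded in probability and that $\sup_\tau E\|Y^n_\tau-Y^m_\tau\|^p\to0$ as $n,m\to\infty$. Then $\int_0^TH_t(Z^n_t-Z^m_t,U^n_t-U^m_t)dt\to0$ in probability.

\noindent{\rm(3)} If $\La\ge1$, every bounded $\V$-valued martingale has an integrand $Z$.
\end{lem}

The next result serves both as an a priori estimate and as a stability estimate.

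\begin{prop}\label{prop_stab}
Let $\lambda,\theta$ be as in {\rm(A2)}, and let $Y\sim(F,Z,U)$ and $R:=\|Y\|$ satisfy
\begin{equation}\label{mono}
R_t^{p-1}[Y_t,F_t]\le\lambda_t\theta(R_t^p)+R_t^{p-1}\big(H_t(Z_t,U_t)+g_t\big),\qquad dt\times dP\text{-a.e.}
\end{equation}
Here $g\ge0$ is progressive and $\eta:=R_T+\int_0^Tg_t\,dt\in L^p$. Then $E[\Xi_{0,T}]<\infty$, and for every stopping time $\tau$,
\begin{equation}\label{stab}
E_\tau\Big[\sup_{t\ge\tau}R_t^p\Big]\le C\,E_\tau[1+\eta^p],\qquad E[Y_*^p]\le\varpi\big(E[\eta^p]\big).
\end{equation}
The constant $C$ and the nondecreasing function $\varpi$ depend only on $p$, $T$, $\theta$ and a bound for $\int_0^T(\lambda_t+K_t(2))dt$. Moreover $\varpi(0)=\varpi(0+)=0$.
\end{prop}

Bounded equations have approximate solutions, whether or not they are monotone.

\begin{prop}\label{prop_app}
Let $\xi$ be bounded. Let $f$ be a bounded generator that is continuous in $y$ and satisfies {\rm(A3)} with the weights $(\La\wedge1,1)$. For each $\e>0$ there is $Y\sim(F,Z,U)$, with $Y$ and $F$ bounded and $Y_T=\xi$, such that
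\[
E\Big[\Big(\int_0^T\|F_t-f(t,Y_t,Z_t,U_t)\|\,dt\Big)^p\Big]\le\e .
\]
\end{prop}

\section{Illposedness with Linear Generators}\label{sec_lin}

Theorem \ref{thm2}\,(1) uses generators of the form
\begin{equation}\label{lin}
f(t,y,z,u)=\mu_t\big(\la g_t,y\ra w_t-y\big)+\Big(\la\beta_t,z^1\ra+\int_\cX\la\gamma_t(x),u(x)\ra\nu(dx)\Big)v_t .
\end{equation}
The coefficients are predictable. Here $\mu\ge0$, the coefficients $w,v$ take values in $\V$, the coefficients $g,\beta,\gamma$ take values in a finite-dimensional subspace $G\subset\V^*$, and $\|g\|,\|w\|\le1$. Such a generator satisfies (A2) with $\lambda=0$, however large $\mu$ is. Its adjoint equation in $G$ is
\begin{equation}\label{adj}
d\Ga_t=\mu_t\big(\la\Ga_t,w_t\ra g_t-\Ga_t\big)dt+\la\Ga_{t-},v_t\ra\Big(\beta_t\,dB^1_t+\int_\cX\gamma_t(x)\tN(dt,dx)\Big).
\end{equation}
The drift in \eqref{adj} can turn $\Ga$ at almost no cost.

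\begin{lem}\label{lem_turn}
Let $e\in G$ be a unit vector, $\e>0$, and $I$ a time interval of positive length. There are finitely many deterministic step functions $(\mu,g,w)$ on $I$ with the following property. For each unit vector of $G$, one of them drives the solution of \eqref{adj} with $v=0$ from that vector to within distance $\e$ of $e$ or of $-e$.
\end{lem}

We alternate such turns with short periods of noise and obtain arbitrarily large growth.

\begin{prop}\label{prop_grow}
Let $\La,c$ be deterministic, and suppose that {\rm(G1)} or {\rm(G2)} fails. There is a constant $L$ such that for each $n\ge1$ one can find
\begin{itemize}
\item a time $t_n>0$ and a generator $f^n$ of the form \eqref{lin} that satisfies {\rm(A3)} with this $L$, whose coefficients are bounded and vanish on $[0,t_n]$, and whose $\gamma$ vanishes outside a set of finite $\nu$-measure;
\item a bounded solution $\Ga^n$ of the corresponding equation \eqref{adj} with $\|\Ga^n_0\|=1$ and $E_{t_n}\|\Ga^n_T\|^q\ge4^{nq}$.
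\end{itemize}
\end{prop}

\section{Proofs}\label{sec_pf}

\pf{Lemma \ref{lem_ito}} Write $W(y):=\frac1p\|y\|^p$.

\st{1)} {\it A pointwise inequality.} Let $y,v\in\V$ and $s\ge0$. Let $e$ be a unit functional with $\la e,y\ra=\|y\|$, and choose $\gamma$ with $\|\gamma\|=s$ and $\la\gamma,v\ra=s\|v\|$. Young's inequality gives
\[
W(y+v)\ge\|y\|^{p-1}\la e+\gamma,y+v\ra-\tfrac1q\|y\|^p\|e+\gamma\|^q,\qquad
W(y)\ge\|y\|^{p-1}\la e-\gamma,y\ra-\tfrac1q\|y\|^p\|e-\gamma\|^q.
\]
Adding the two, we get
\begin{equation}\label{young}
s\|y\|^{p-1}\|v\|\le W(y+v)-W(y)-\|y\|^{p-1}\la e,v\ra+\|y\|^p\psi_e(s).
\end{equation}

\st{2)} {\it Smooth finite-dimensional approximations of $W$.} Choose unit functionals $e_i$ with $\|y\|=\sup_i\la e_i,y\ra$ for all $y$. Let $G_n:=\operatorname{span}(e_1,\dots,e_n)$ and let $Q_n:\V\to G_n^*$ be the restriction map, so that $\|Q_ny\|\uparrow\|y\|$. The dual of $G_n^*$ is the subspace $G_n$ of $\V^*$. Hence \eqref{young} also holds in $G_n^*$, with the same functions $\psi_e$.

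Let $\zeta_n$ be a smooth probability density on the ball of radius $1/n$ in $G_n^*$. Define
\[
W_n(y):=\frac1p\int\|Q_ny-w\|^p\zeta_n(w)dw,\qquad a_n(y):=\int\|Q_ny-w\|^{p-1}\zeta_n(w)dw,
\]
and $D_n(y,v):=W_n(y+v)-W_n(y)-\la W_n'(y),v\ra\ge0$. The function $W_n$ is smooth and convex, and $\|W_n'(y)\|\le(1+\|y\|)^{p-1}$. Also $W_n(y)\to W(y)$ and $a_n(y)\to\|y\|^{p-1}$. By convexity,
\begin{equation}\label{usc}
\limsup_n\,\la W_n'(y),v\ra\le\inf_{s>0}\frac{W(y+sv)-W(y)}s=\|y\|^{p-1}[y,v].
\end{equation}

For almost every $w$, the norm of $G_n^*$ has a gradient $e(w)$ at $Q_ny-w$. Averaging \eqref{young} over these points gives
\begin{equation}\label{young_n}
s\,a_n(y)\|Q_nv\|\le D_n(y,v)+\int\|Q_ny-w\|^p\psi_{e(w)}(s)\zeta_n(w)dw .
\end{equation}
Take $v=u(x)$ and $s=Ac_tk(x)$, integrate against $\nu$, and take the supremum over $k\in\cK$. Since $e(w)$ does not depend on $x$, the last term contributes at most $\kappa(Ac_t)\,pW_n(y)$. If $\La\ge1$, we also take $v=hz^j$ and $s=hA\La_t$ in \eqref{young_n}, divide by $h^2$, and let $h\downarrow0$. Together these give, for every $A\ge0$,
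\begin{equation}\label{coerc}
A\,a_n(y)H_t(Q_nz,Q_nu)\le\frac12\sum_jW_n''(y)(z^j,z^j)+\int_\cX D_n(y,u(x))\nu(dx)+K_t(A)\,pW_n(y).
\end{equation}

\st{3)} {\it Proof of \eqref{ito1}.} By stopping, and by monotone and dominated convergence, we may assume that $\int_\tau^\rho\|F_t\|dt$ is bounded. Apply It\^o's formula to $W_n(Y)$, which is a smooth function of the finite-dimensional semimartingale $Q_nY$. On $[\tau,\rho]$ the stochastic integral is a martingale, by the Burkholder--Davis--Gundy and H\"older inequalities.

Since $W_n''\ge0$, the continuous second-order term is at least $\frac12\int\sum_jW_n''(Y_t)(Z^j_t,Z^j_t)dt$. Since $D_n(y,\cdot)$ is nonnegative and convex, the definition of $U$ and Jensen's inequality give
\[
E_\tau\sum_{\tau<t\le\rho}D_n(Y_{t-},\Delta Y_t)\ge E_\tau\int_\tau^\rho\!\!\int_\cX D_n(Y_t,U_t(x))\nu(dx)dt .
\]
Hence, by \eqref{coerc},
\[
E_\tau\int_\tau^\rho A_ta_n(Y_t)H_t(Q_nZ_t,Q_nU_t)dt\le E_\tau\Big[W_n(Y_\rho)+\int_\tau^\rho\Big(\la W_n'(Y_t),F_t\ra^++K_t(A_t)\,pW_n(Y_t)\Big)dt\Big].
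\]
Let $n\to\infty$. On the left we use Fatou's lemma and $H_t(Q_nz,Q_nu)\uparrow H_t(z,u)$. On the right we use \eqref{usc} and the integrable bound $C(1+Y_*)^p$. This proves \eqref{ito1}.

\st{4)} {\it Proof of \eqref{ito2}.} For $a>0$, approximate the convex function $(\|y\|-a)^+$ as in Part 2. Apply It\^o's formula from $\tau':=\rho\wedge\inf\{t\ge\tau:R_t>2a\}$ to $\rho$, and drop the second-order terms. In the limit,
\[
aP\Big(\sup_{\tau\le t\le\rho}R_t>2a\,\Big|\,\cF_\tau\Big)\le E_\tau\big[(R_{\tau'}-a)^+\big]\le E_\tau\Big[(R_\rho-a)^++\int_\tau^\rho\one_{\{R_t\ge a\}}[Y_t,F_t]^+dt\Big].
\]
Multiplying by $a^{p-2}$ and integrating over $a>0$ gives \eqref{ito2}. \eop

\pf{Lemma \ref{lem_H}} (1) Apply \eqref{ito1} to $Y+y_0$, where $\|y_0\|=2a$. On $[\tau,\rho)$ this process has norm between $a$ and $3a$, and \eqref{H_est} follows. For the last assertion, stop when $\|Y\|$ or $\int_0^\cdot\|F_t\|dt$ exceeds $a$, and let $a\to\infty$.

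(2) Let $\rho$ be the first time at which $\|Y^n-Y^m\|>a$ or $\int_0^\cdot\|F^n_t-F^m_t\|dt\ge b$. By the hypotheses, $\limsup_{n,m}P(\rho<T)\le\delta(b)$, where $\delta(b)$ does not depend on $a$ and tends to $0$ as $b\to\infty$. For constants $A,\e>0$, \eqref{H_est} gives
\[
\limsup_{n,m}P\Big(\int_0^TH_t(Z^n_t-Z^m_t,U^n_t-U^m_t)dt>\e\Big)\le\delta(b)+\frac{3^p}{A\e}\Big(a+b+aE\int_0^TK_t(A)dt\Big).
\]
Let $a\to0$, then $A\to\infty$, then $b\to\infty$.

(3) Approximate the terminal value of the martingale $M$ in $L^p$ by finitely valued random variables. Their martingales $M^n$ are finite-dimensional, so they have integrands $Z^n$. By (2), $Z^n$ converges in $L^1([0,T];\V^d)$, in probability, to a predictable $Z$. For $e\in\V^*$, the Burkholder--Davis--Gundy inequality shows that $\la e,Z^n\ra$ converges to the Brownian integrand of $\la e,M\ra$. So this integrand is $\la e,Z\ra$. \eop

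\pf{Proposition \ref{prop_stab}} First let $\rho\ge\tau$ be such that $\int_\tau^\rho H_t(Z_t,U_t)dt$ is bounded. Then $\Xi_{\tau,\rho}$ is integrable. Insert \eqref{mono} into $\Xi_{\tau,\rho}$, and absorb the term containing $H$ by means of \eqref{ito1} with $A=2$. This gives
\[
E_\tau[\Xi_{\tau,\rho}]\le2E_\tau\Big[R_\rho^p+\int_\tau^\rho\big(\lambda_t\theta(R_t^p)+K_t(2)R_t^p+R_t^{p-1}g_t\big)dt\Big].
\]
By Lemma \ref{lem_H}\,(1) the inequality extends to $\rho=T$, so $E[\Xi_{0,T}]<\infty$. Put $\vartheta(s):=\theta(s)+s$ and $\mu_t:=1+\lambda_t+K_t(2)$. By \eqref{ito2} and Young's inequality,
\begin{equation}\label{pre}
E_\tau\Big[\sup_{t\ge\tau}R_t^p\Big]\le CE_\tau\Big[\eta^p+\int_\tau^T\mu_t\vartheta(R_t^p)dt\Big].
\end{equation}

Let $\bar\mu$ be a bound for $\int_0^T\mu_t\,dt$. Fix $D\in\cF_\tau$, and set $\tau_v:=\inf\{t\ge\tau:\int_\tau^t\mu_s\,ds\ge v\}\wedge T$ and $m(v):=E[\one_D\sup_{t\ge\tau_v}R_t^p]$. Applying \eqref{pre} at $\tau_v$ and changing time, we get
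\[
m(v)\le CE[\one_D\eta^p]+C\int_v^{\bar\mu}E\big[\one_D\vartheta(R_{\tau_w}^p)\big]dw,\qquad v\in[0,\bar\mu].
\]
Since $\vartheta(s)\le\vartheta(1)(1+s)$, Gronwall's lemma yields the first bound in \eqref{stab}.

For $\tau=0$ and $D=\Omega$, Jensen's inequality bounds the integrand by $\vartheta(m(w))$. Bihari's inequality \cite{Bi} then gives $\int_{C\e}^{m(0)\vee C\e}ds/\vartheta(s)\le C\bar\mu$ for every $\e>E[\eta^p]$. Either $\theta\equiv0$, or $\theta(1)>0$ and $\theta(s)\ge\theta(1)s$ on $[0,1]$. In both cases $\int ds/\vartheta(s)$ diverges at $0$ and at $\infty$. This proves the second bound. \eop

\pf{Proposition \ref{prop_app}} Let $\|f\|\le b$ with $b>0$. In this proof $H$ and $K$ are formed with the weights $(\La\wedge1,1)$, so they do not depend on $(t,\omega)$. Fix $\delta>0$ and divide $[0,T]$ into intervals of length $h$. We construct $F$ backwards, with $\|F\|\le b$.

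Consider one interval $(s,t]$, and suppose that the bounded variable $Y_t$ is known. By Lemma \ref{lem_H}, the martingale $r\mapsto E_r[Y_t]$ has integrands $(z,u)$, and we may take $u$ to be $L_\cK$-valued. Apply Lemma \ref{lem_ode} in $\cB:=L^1(\Omega;\V)$, with $x=Y_t$ and
\[
\Psi(r,x'):=f\big(r,E_r[x'],z_r,u_r\big).
\]
Since $\bar X$ takes countably many values, $F_r:=\Psi(r,\bar X_r)$ has a progressive version on $(s,t]$. Put $Y_r:=E_r[X_r]=E_r[Y_t]+\widehat Y_r$, where $\widehat Y_r:=E_r\int_r^tF_v\,dv$. The lemma lets us arrange that
\[
E\int_s^t\|F_r-f(r,Y_r,z_r,u_r)\|dr\le\delta h .
\]
On $(s,t]$ the integrands of $\widehat Y$ are $(Z-z,U-u)$, and $\|\widehat Y\|\le bh$. So \eqref{H_est} with $a=bh$ gives
\[
E\int_s^tH(Z_r-z_r,U_r-u_r)dr\le3^pA^{-1}bh\big(2+hK(A)\big)
\]
for every constant $A>0$. Summing over the intervals,
\[
E\int_0^T\|F_r-f(r,Y_r,Z_r,U_r)\|dr\le T\Big(\delta+3^pLbA^{-1}\big(2+hK(A)\big)\Big).
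\]
The right side is as small as we wish if we take $A$ large and then $h,\delta$ small. The integral on the left is at most $2bT$, so its $p$-th moment is small as well. \eop

\pf{Theorem \ref{thm1}} Conditions (G1) and (G2) are unchanged when the weights are multiplied by a constant. So we may assume $L=1$.

\st{(Uniqueness)} The difference of two solutions satisfies \eqref{mono} with $g=0$ and $\eta=0$. It vanishes by \eqref{stab}. The process $Y$ determines $F$, $Z$ and $U$.

\st{(Existence) 1)} {\it Approximate solutions.} Let $f_n:=\one_{\{\La_t\vee c_t\le n\}}\,\pi_n\circ f$. Proposition \ref{prop_app} gives $Y^n\sim(F^n,Z^n,U^n)$ with $Y^n_T=\pi_n(\xi)$ such that the error $r^n_t:=\|F^n_t-f_n(t,Y^n_t,Z^n_t,U^n_t)\|$ satisfies $E[(\int_0^Tr^n_t\,dt)^p]\le2^{-n}$.

At each point, $f_n$ is $f$ times a number in $[0,1]$. Hence $Y^n$ satisfies \eqref{mono} with $g=\|f(\cdot,0,0,0)\|+r^n$. By \eqref{stab} there is an integrable $\zeta$, independent of $n$, such that $E_\tau[\sup_{t\ge\tau}\|Y^n_t\|^p]\le E_\tau[\zeta]$ for all $\tau$. Therefore
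\begin{equation}\label{UI}
\sup_nE\big[(Y^n_*)^p\big]<\infty,\quad\text{and}\quad\{\|Y^n_\tau\|^p\}_{n,\tau}\text{ is uniformly integrable.}
\end{equation}

\st{2)} {\it The truncation error vanishes.} Put $H^n_t:=H_t(Z^n_t,U^n_t)$ and $g^n_t:=\|F^n_t-f(t,Y^n_t,Z^n_t,U^n_t)\|$. Let $\rho_n$ be the first time at which $\|Y^n\|>a$ or $\int_0^\cdot\phi^a_t\,dt\ge b$. By \eqref{UI} and (A1), $\sup_nP(\rho_n<T)$ is arbitrarily small if we take $a$ and then $b$ large.

Before $\rho_n$ we have $\|F^n\|\le\phi^a+H^n+r^n$. As $F^n$ is bounded, $E\int_0^{\rho_n}H^n_t\,dt$ is finite by \eqref{H_est}. So \eqref{H_est} with $A=2\cdot3^p$ yields
\begin{equation}\label{L1}
\sup_nE\int_0^{\rho_n}\big(H^n_t+\|F^n_t\|\big)dt<\infty .
\end{equation}
It follows that the set
\[
\Sigma_n:=\{t<\rho_n\}\cap\big(\{\phi^a+H^n>n\}\cup\{\La\vee c>n\}\big)
\]
has $dt\times dP$-measure tending to $0$. Apply \eqref{H_est} with $A\one_{\Sigma_n}$, where $A$ is a constant. Since $E\int_0^T\one_{\Sigma_n}K_t(A)dt\to0$, we get $\limsup_nE\int_0^T\one_{\Sigma_n}H^n_t\,dt\le C/A$, with $C$ independent of $A$. Hence this limit is $0$.

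Before $\rho_n$ we also have $g^n\le r^n+\one_{\Sigma_n}(\phi^a+H^n)$. Thus $\int_0^Tg^n_t\,dt\to0$ in probability. By \eqref{L1}, the sequence $\int_0^T\|F^n_t\|dt$ is bounded in probability.

\st{3)} {\it The sequence is Cauchy.} The process $Y^n-Y^m$ satisfies \eqref{mono} with $g=g^n+g^m$. Fix $\e>0$ and stop this process at the first time $\rho$ at which $\int_0^\cdot g_t\,dt\ge\e$. By Part 2, $P(\rho<T)\to0$. Then $E\|Y^n_\rho-Y^m_\rho\|^p\to0$ by \eqref{UI}. So \eqref{stab} gives
\[
\limsup_{n,m}E\Big[\sup_{t\le\rho}\|Y^n_t-Y^m_t\|^p\Big]\le\varpi(2\e^p).
\]
Hence $Y^n$ converges uniformly in probability to some $Y$. By \eqref{UI}, $Y\in\hD^p$, the convergence holds in $\hD^1$, and $\sup_\tau E\|Y^n_\tau-Y_\tau\|^p\to0$. Clearly $Y_T=\xi$.

\st{4)} {\it The limit is a solution.} Lemma \ref{lem_H}\,(2) applies. If $\La\ge1$, it shows that $Z^n$ converges in $L^1([0,T];\V^d)$, in probability, to some $Z$. Let $U$ be the field associated with $Y$. By \eqref{U_cont}, a subsequence of $U^n$ converges to $U$ almost everywhere. By lower semicontinuity and Lemma \ref{lem_H}\,(2),
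\[
\int_0^TH_t(Z^n_t-Z_t,U^n_t-U_t)dt\to0\quad\text{in probability.}
\]
In particular $\int_0^TH_t(Z_t,U_t)dt<\infty$ a.s. Put $F_t:=f(t,Y_t,Z_t,U_t)$. Then
\[
\|F^n_t-F_t\|\le g^n_t+H_t(Z^n_t-Z_t,U^n_t-U_t)+\|f(t,Y^n_t,Z_t,U_t)-F_t\| .
\]
By (A1) and dominated convergence, $\int_0^T\|F^n_t-F_t\|dt\to0$ in probability. Pass to a subsequence along which these integrals are a.s.\ summable. Stop when $\int_0^\cdot(\|F_t\|+\sum_n\|F^n_t-F_t\|)dt$ reaches a given level. Up to that time, the martingale parts of $Y^n$ converge in $\hD^1$ to $M:=Y-Y_0+\int_0^\cdot F_t\,dt$. So $M$ is a local martingale. As in the proof of Lemma \ref{lem_H}\,(3), its Brownian integrand is $Z$. Thus $Y$ is an $\hL^p$ solution.

\st{5)} {\it Integrability of $U$ and $Z$.} Let $R:=\|Y\|$ and $S_t:=\sup_{s\le t}R_s^p$. If $\nu$ is finite, Jensen's inequality gives
\[
E\iint\|U\|^pd\nu\,dt\le2^pE\iint S_t\,dN_\fp\le2^pE\Big[S_T+\iint S_{t-}\,dN_\fp\Big]\le2^p\big(1+\nu(\cX)T\big)E[Y_*^p].
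\]
If $\La\ge1$, apply \eqref{ito1} with the weight $1$ in place of $\La$, with $\cK=\{0\}$, and with $A_t=\one_{\{R_t>0\}}\big(n\wedge\frac{\|Z_t\|}{2d\sigma R_t}\big)$. The last term in \eqref{ito1} is finite and at most half of the left side. Letting $n\to\infty$, we get
\[
E\int_0^T\one_{\{R_t>0\}}R_t^{p-2}\|Z_t\|^2dt\le4d\sigma E[\Xi_{0,T}]<\infty .
\]
The occupation times formula for $\la e_i,Y\ra$ shows that $Z=0$ a.e.\ on $\{R=0\}$. For $p\le2$, the bound $R_t^{p-2}\ge Y_*^{p-2}$ and H\"older's inequality finish the proof. \eop

\pf{Lemma \ref{lem_turn}} The unit sphere of $G$ is compact, so it suffices to treat one unit vector $g_0\ne\pm e$. The segment from $g_0$ to $e$ has a distance $\delta>0$ from the origin. For $0\le i\le n$, put $g_i:=g_0+\frac in(e-g_0)$, and choose unit vectors $w_i\in G^*$ with $\la g_i,w_i\ra=\|g_i\|$. The maps $P_i\Ga:=\la\Ga,w_i\ra g_i/\|g_i\|$ are projections, and
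\[
P_n\cdots P_1g_0=\Big(\prod_{i=1}^n\frac{\la g_{i-1},w_i\ra}{\|g_{i-1}\|}\Big)e .
\]
We have
\[
0\le\|g_{i-1}\|-\la g_{i-1},w_i\ra\le\la g_i-g_{i-1},w_i-w_{i-1}\ra=\tfrac1n\la e-g_0,w_i-w_{i-1}\ra .
\]
The right sides sum to at most $4/n$. So for large $n$ the product lies in $[1-4/(n\delta),1]$.

Next, $\exp(s(P_i-\mathrm{Id}))=P_i+\exp(-s)(\mathrm{Id}-P_i)\to P_i$ as $s\to\infty$. Divide $I$ into $n$ parts. On the $i$-th part use the coefficients $(\mu,g_i/\|g_i\|,w_i)$, with $\mu$ large. Finally, by the bipolar theorem, the restrictions to $G$ of the unit ball of $\V$ are dense in the unit ball of $G^*$. So each $w_i$ can be replaced by a vector in the unit ball of $\V$, with an arbitrarily small error. \eop

\pf{Proposition \ref{prop_grow}} Fix $A\ge1$, chosen so that $\int_0^T\kappa(Ac_t)dt=\infty$ if (G2) fails. By a {\it noise} $X$ we mean one of the martingales
\[
\beta B^1_t\qquad\text{or}\qquad\int_0^t\!\!\int_\cX\gamma(x)\tN(ds,dx),
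\]
stopped at its first jump or when its norm reaches $1/4$. Here $\beta\in\V^*$, and $\gamma:\cX\to\V^*$ is finitely valued and vanishes outside a set of finite measure. The noise is {\it allowed on} $S\subset[0,T]$ if, for all $t\in S$, we have $\|\beta\|\le2\La_t$, respectively $\|\gamma\|\le2Ac_tk$ for some fixed $k\in\cK$. Its {\it rate} at a unit vector $e\in\V^*$ is
\[
\mathfrak r(e,X):=\liminf_{h\downarrow0}h^{-1}\big(E\|e+X_h\|^q-1\big).
\]

\st{1)} {\it Computation of rates.} For a Brownian noise, symmetry and Fatou's lemma give
\begin{equation}\label{rateB}
\mathfrak r(e,X)\ge\tfrac12\liminf_{s\to0}s^{-2}\big(\|e+s\beta\|^q+\|e-s\beta\|^q-2\big).
\end{equation}
For $\beta=je$ the right side is $\frac12q(q-1)j^2$.

Suppose that the right side of \eqref{rateB} is bounded over all unit $e,\beta$. By homogeneity, the lower second symmetric derivative of $\varphi(s):=\|e+s\beta\|^q$ on $[-\frac12,\frac12]$ is then at most a constant $C$ independent of $e,\beta$. A continuous function whose upper second symmetric derivative is everywhere nonnegative is convex \cite[Ch.~I, \S10]{Zy}. So $Cs^2/2-\varphi(s)$ is convex, and $\psi_e(s)\le Cs^2$ for $s\le\frac12$. By Lemma \ref{lem_psi}, $\V$ is $2$-uniformly convex. In every other space, Brownian noises with $\|\beta\|=1$ therefore have arbitrarily large rates.

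For a jump noise, let $S_\gamma:=\{\gamma\ne0\}$, $m:=\nu(S_\gamma)$ and $\bar\gamma:=\int\gamma\,d\nu$. For small $h$,
\[
E\|e+X_h\|^q=\exp(-mh)\|e-h\bar\gamma\|^q+\int_0^h\exp(-ms)\int_{S_\gamma}\|e-s\bar\gamma+\gamma\|^qd\nu\,ds .
\]
Thus the rate is $\int(\|e+\gamma\|^q-1)d\nu+q[e,-\bar\gamma]$. Since $[e,\bar\gamma]+[e,-\bar\gamma]\ge0$, one of $\pm\gamma$ has rate at least $\frac12\int(\|e+\gamma\|^q+\|e-\gamma\|^q-2)d\nu$. Approximate $k\in\cK$ from below by simple functions whose supports have finite measure. We see that the supremum of the rates over $e$, $k$ and $\|\gamma\|\le ak$ is at least $\frac q2\kappa(a)$.

\st{2)} {\it Choice of noises.} Let $Q>0$ be arbitrary. There are finitely many disjoint compact sets $S_j\subset(0,T]$, unit vectors $e_j\in\V^*$, noises $X^j$ allowed on $S_j$, and numbers $0<r_j<\mathfrak r(e_j,X^j)$ such that
\begin{equation}\label{big}
\sum_jr_j|S_j|\ge Q ,
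\end{equation}
where $|\cdot|$ is Lebesgue measure. Indeed, if $\La\ge1$ and $\V$ is not $2$-uniformly convex, one set suffices by Part 1. If $\int_0^T\La_t^2dt=\infty$, take compact subsets of $\{j-1<\La\le j\}$ and $\beta=je$. If (G2) fails, take compact subsets of $\{j-1<c\le j\}$ and jump noises with $a=Aj$. Let $G$ be spanned by the $e_j$ and the values of the coefficients $\beta,\gamma$ of these noises.

\st{3)} {\it Construction.} Divide $[0,T]$ into equal intervals. We take them so short that each meets at most one $S_j$, that the first two meet none, and that $E\|e_j+X^j_h\|^q\ge\exp(r_jh)$ for all $h$ up to their length. Either the odd or the even intervals carry at least half of the sum in \eqref{big}. Call an interval {\it active} if it has that parity and meets some $S_j$.

Start $\Ga$ from a unit vector of $G$, and fix $\e\in(0,\frac14)$. Let $I$ be an active interval that meets $S_j$. On the interval just before $I$ we use Lemma \ref{lem_turn}, selecting from its finite list according to the value of $\Ga$ at the beginning of that interval. Then $\Ga$ enters $I$ at a point $a\tilde e$, where $|a|$ is the norm of $\Ga$ before the turn and $\|\tilde e-e_j\|<\e$.

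On $I$, set $\mu=0$. Let $\widetilde X$ be the noise $X^j$, restarted at the beginning of $I$, with its coefficient multiplied by $\one_{S_j}(t)$. Choose a unit $y_j\in\V$ with $\la e_j,y_j\ra\ge\frac34$. Until $\widetilde X$ stops, let $(\beta_t,\gamma_t)$ be its coefficients, and put
\[
v_t:=y_j/\la\tilde e+\widetilde X_{t-},y_j\ra .
\]
Then $\|v_t\|\le4$, and $\Ga=a(\tilde e+\widetilde X)$ solves \eqref{adj} on $I$. All coefficients not yet specified are zero. The resulting generator satisfies (A3) with $L=8A$. Its coefficients and $\Ga$ are bounded.

The final value of $\widetilde X$ is independent of the past and has the law of $X^j_h$ with $h=|I\cap S_j|$. So in conditional expectation, the turn and the noise together multiply $\|\Ga\|^q$ by at least
\[
\inf_{\|\tilde e-e_j\|<\e}E\|\tilde e+X^j_h\|^q .
\]
As $\e\to0$, this factor tends to a limit that is at least $\exp(r_jh)$. Let $t_n$ be the right end of the first interval. For small $\e$ we obtain $E_{t_n}\|\Ga_T\|^q\ge\frac12\exp(Q/2)$. This exceeds $4^{nq}$ when $Q$ is large. \eop

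\pf{Theorem \ref{thm2}} {\bf(1)} Take $t_n,f^n,\Ga^n$ from Proposition \ref{prop_grow}, and let $\mu^n$ be the coefficient $\mu$ of $f^n$. Making $t_n$ smaller does no harm, so we assume that $t_n$ decreases. Each $\cF_{t_n}$ is atomless. Choose $D_n\in\cF_{t_n}$ with
\[
0<P(D_{n+1})\le P(D_n)/3\qquad\text{and}\qquad P(D_n)\sup\mu^n\le2^{-n}.
\]
The events $\Omega_n:=D_n\setminus\bigcup_{j>n}D_j$ belong to $\cF_{t_n}$, are disjoint, and have positive probability. The generator $f:=\sum_n\one_{\Omega_n}f^n$ has the stated properties.

Since $\Ga^n_T$ is finite-dimensional, there is a $\V$-valued $\xi_n$, vanishing outside $\Omega_n$, such that $\|\xi_n\|_{L^p}=2^{-n}$ and
\[
E\la\Ga^n_T,\xi_n\ra\ge2^{-n-1}\|\one_{\Omega_n}\Ga^n_T\|_{L^q}\ge2^{n-1}P(\Omega_n)^{1/q}.
\]
Let $\xi:=\sum_n\xi_n$, and suppose that $Y$ is an $\hL^p$ solution of BSDEJ\,$(\xi,f)$. By the definition of $Z$ and $U$, the covariation of $\Ga^n$ and $Y$ has compensator
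\[
\la\Ga^n_t,v_t\ra\Big(\la\beta_t,Z^1_t\ra+\int_\cX\la\gamma_t,U_t\ra d\nu\Big)dt .
\]
So \eqref{lin}, \eqref{adj} and the product rule show that $\one_{\Omega_n}\la\Ga^n,Y\ra$ is a local martingale on $[t_n,T]$. It is dominated by $CY_*$, so it is a martingale. Hence
\[
E\la\Ga^n_T,\xi_n\ra=E\big[\one_{\Omega_n}\la\Ga^n_0,Y_{t_n}\ra\big]\le P(\Omega_n)^{1/q}\|Y_*\|_{L^p}.
\]
Thus $\|Y_*\|_{L^p}\ge2^{n-1}$ for all $n$, a contradiction.

\st{(2)} It suffices to find a nonzero continuous $Y\sim(F,Z,0)$ with $Y_T=0$ such that
\begin{equation}\label{split}
F=\mu(Y'-Y)+F',\qquad\|Y'\|\le\|Y\|,\qquad\|F'\|\le\|Z\|,
\end{equation}
where $Y'$, $F'$ and $\mu\ge0$ are progressive and $\int_0^T\mu_t\,dt<\infty$ a.s. Indeed, set
\[
f(t,y,z):=\mu_t\Big(\|y\|\frac{Y'_t}{\|Y_t\|}-y\Big)+\|z\|\frac{F'_t}{\|Z_t\|},
\]
with $0/0:=0$. This generator has the required properties, and both $Y$ and $0$ solve BSDEJ\,$(0,f)$.

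Let $T_n:=(1-2^{-n})T$ for $n\ge0$, and let $J_n\ge2$ be constants to be chosen below. As $\V$ is not $2$-uniformly convex, there are $y_n$ and $z_n\ne0$ with
\[
\|y_n\pm z_n\|=1,\qquad\delta_n:=1-\|y_n\|\le\|z_n\|^2/J_n^2\le\tfrac14 .
\]
For $|x|\le1$ we have $1-2\delta_n\le\|y_n+xz_n\|\le1$. We build $Y$ so that $Y_{T_n}=a_ny_n$, with real random variables $a_n$ and $a_0=1$. Split $[T_n,T_{n+1}]$ into three intervals of length $h_n$.

{\it On the first interval the amplitude decays.} Put $k:=J_n/\|z_n\|$, $\vartheta_t:=k(B^1_t-B^1_{T_n})$, $x_t:=\frac12\sin\vartheta_t$ and $\mu:=k^2/(2-4\delta_n)$. Note that $2\delta_n\mu\le2$. Set
\[
Y_t:=a(t)(y_n+x_tz_n),\qquad a(t):=a_n\exp\int_{T_n}^t\Big(2\delta_n\mu-\frac{J_n}2|\cos\vartheta_s|\Big)ds .
\]
It\^o's formula gives $\|Z\|=\frac12J_n|a\cos\vartheta|$. It also gives \eqref{split}, with
\[
Y'=(1-2\delta_n)\,a\,(y_n+2xz_n),\qquad F'=\tfrac12J_n|\cos\vartheta|\,Y.
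\]

{\it On the second interval we change direction.} Let $av$ be the value just reached, where $v=y_n+xz_n$. For one choice of sign, the path $\gamma(s):=(1-s)v\pm sy_{n+1}$, $s\in[0,1]$, has norm at least $\frac18$. To see this, choose the sign so that a norming functional of $v$ is nonnegative at $\pm y_{n+1}$. Then $\|\gamma(s)\|\ge\max\{(1-s)/2,\ s/2-(1-s)\}$. We take the plus sign whenever its path has norm at least $\frac18$, and the minus sign otherwise. Let $s$ run linearly over $[0,1]$ during the interval, and set $Y:=a\exp(16s)\gamma(s)$. Then \eqref{split} holds with $\mu=16/h_n$, $Y'=-a\exp(16s)\gamma'/16$ and $F'=0$.

{\it On the third interval $Y$ is killed with probability $\frac12$.} Let $D$ be the event that $B^1$ has a positive increment over this interval. Multiply the value just reached by the martingale $2P(D|\cF_t)$, and take $\mu=0$.

We get $\sup_{[T_n,T_{n+1}]}\|Y\|\le C|a_n|$, with $C$ independent of $n$ and $J_n$. By Jensen's inequality on $[h_n/2,h_n]$,
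\[
E|a_{n+1}|^p\le C\,E|a_n|^p\sup_{k\ge1}\ \sup_{h_n/2\le t\le h_n}E\exp\big(-\tfrac14pJ_nh_n|\cos(kB^1_t)|\big).
\]
For these $k$ and $t$ we have $P(|\cos(kB^1_t)|<\e)\le C(h_n)\e$. So we can choose $J_n$ such that $E|a_{n+1}|^p\le\frac12E|a_n|^p$. Then $Y\in\hD^p$. Almost surely $a_n=0$ for some $n$, and from then on we take $Y=0$ and $\mu=0$. Thus $Y_T=0$ and $\int_0^T\mu_t\,dt<\infty$. The stopping times equal to $T_n$ on $\{a_n\ne0\}$ and to $T$ elsewhere localize the martingale part. Finally, $Y_0=y_0\ne0$. \eop

\pf{Corollary \ref{cor}} We use Lemma \ref{lem_psi} throughout.

(1) Here $\cK$ is the positive part of the unit ball of $L^q_\nu$. Since $\psi_e(s)\le C(1+s^q)$, we have $\kappa(a)\le C(\nu(\cX)+a^q)$. A constant kernel gives $\kappa(a)\ge a^q/C$ for large $a$.

(2) The kernels $\nu(S)^{-1/r'}\one_S$ give $\kappa(1)\ge\nu(S)^{1-q/r'}/C$ for small $\nu(S)$. This is unbounded, because $r'<q$.

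(3) The function $\chi_r$ is the maximum or the minimum of $s^{r'}$ and $s^q$, so the description of the norm follows by duality. For $a\ge1$ we have $\chi_r(as)\le a^{q\vee r'}\chi_r(s)$. If $\V$ is $r$-uniformly convex, then $\psi_e\le C\chi_r$, and hence $\kappa(a)\le Ca^{q\vee r'}$.

If $\nu$ is infinite and atomless, then for each $s\in(0,1]$ the family $\cK_r$ contains $s\one_S$ with $\nu(S)=s^{-r'}$. Thus $\psi_e(s)\le\kappa(1)s^{r'}$, and (G2) forces $r$-uniform convexity. The choices $s=1$ and $s=1/a$ give $\kappa(a)\ge a^{q\vee r'}/C$.

In general $\chi_2\le C\psi_e$. So $\kappa(1)<\infty$ implies $\cK\subset C\cK_2$.

(4) The $\ell^r$ norm is $(r\vee2)$-uniformly convex \cite[\S1.e]{LT}. For $r\le2$, both (G2) and $1/r+1/\alpha>1$ therefore hold. For $r>2$ and $s\le1$, we have $\psi_e(s)\le Cs^{r'}$. The choice $e=(1,0,\dots,0)$, $\gamma=(0,s,0,\dots,0)$ gives the reverse bound at one fixed $e$. So (G2) is equivalent to $\int_0^1x^{r'-1-\alpha}dx<\infty$, that is, to $r'>\alpha$. \eop

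\appendix
\section{Appendix}

\begin{lem}\label{lem_psi}
The function $\psi_e(s)$ is continuous in $(e,s)$ and nondecreasing in $s$. There is $C=C(q)$ such that
\[
s^2/C\le\psi_e(s)\le Cs\quad(s\le1),\qquad s^q/C\le\psi_e(s)\le Cs^q\quad(s\ge1).
\]
For $r\in[2,\infty]$, the space $\V$ is $r$-uniformly convex if and only if $\sup_e\psi_e(s)=O(s^{r'})$ as $s\to0$.
\end{lem}

\noindent{\bf Proof:} Continuity and monotonicity are clear. The lower bounds follow by taking $\gamma=se$, and the upper bounds follow from the triangle inequality.

Let $\varrho(s):=\sup\{\frac12(\|e+\gamma\|+\|e-\gamma\|)-1:\|e\|=1,\ \|\gamma\|\le s\}$ be the modulus of smoothness of $\V^*$. On $[0,2]$ we have $0\le x^q-1-q(x-1)\le C(x-1)^2$. Hence
\[
2\varrho(s)\le\sup_e\psi_e(s)\le2\varrho(s)+Cs^2,\qquad s\le1 .
\]
Let $\delta(\e):=\inf\{1-\|(y+y')/2\|:\|y\|=\|y'\|=1,\ \|y-y'\|\ge\e\}$. Lindenstrauss' formula \cite[Proposition 1.e.2]{LT} states that $\varrho(s)=\sup_{0\le\e\le2}(s\e/2-\delta(\e))$. For $r<\infty$ it shows that $\varrho(s)=O(s^{r'})$ if and only if $\delta(\e)\ge\epsilon_0\e^r$ for some $\epsilon_0>0$. The case $r=\infty$ is the upper bound above. \eop

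\begin{lem}\label{lem_ode}
Let $\cB$ be a Banach space. Let $\Psi:[s,t]\times\cB\to\cB$ be bounded, strongly measurable in the first variable and continuous in the second. For $x\in\cB$ and $\e>0$, there is a countably valued measurable $\bar X:(s,t]\to\cB$ such that $X_r:=x+\int_r^t\Psi(v,\bar X_v)dv$ satisfies
\[
\int_s^t\|\Psi(v,X_v)-\Psi(v,\bar X_v)\|dv\le\e .
\]
\end{lem}

\noindent{\bf Proof:} Let $\|\Psi\|\le b$. We may assume that $\cB$ is separable. Indeed, start from $\R x$, and repeatedly adjoin the essential ranges of $\Psi(\cdot,x')$ for $x'$ in a countable dense subset of the subspace obtained so far. The closed span of all these is separable, and it is invariant under $\Psi(v,\cdot)$ for a.e.\ $v$. Set $\Psi(v,\cdot):=0$ for the other $v$.

Let $\{O_i\}$ be a countable base of open sets in $\cB$. The functions $o_i(v):=\operatorname{diam}\Psi(v,O_i)$ are bounded and measurable. Fix $\delta>0$. Take an open set $O\subset\R$ with $|O|<\delta$ such that each point of $[s,t]\setminus O$ is a Lebesgue point of every $o_i$.

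Consider the countably valued measurable functions $\bar X$, defined on intervals $(r,t]\subset(s,t]$, for which
\[
\int_r^t\|\Psi(v,X_v)-\Psi(v,\bar X_v)\|dv\le\delta(t-r)+2b\,|O\cap[r,t]| .
\]
Order them by extension. Each chain has a countable cofinal subchain, so its union is an upper bound. By Zorn's lemma there is a maximal element, defined on some $(r,t]$.

Suppose that $r>s$, and extend $\bar X$ by the constant $X_r$ on $(r-h,r]$. If $r\in O$, the inequality persists for small $h$. If $r\notin O$, choose $O_i\ni X_r$ with $o_i(r)<\delta$. For small $h$, the path $X$ stays in $O_i$ on $[r-h,r]$ and $\int_{r-h}^ro_i(v)dv\le\delta h$. So the inequality persists in this case too. This contradicts maximality, and therefore $r=s$. It remains to take $\delta$ small. \eop

\end{document}
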